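# Minimax Rates for Learning Graphon Mean-Field Games with Unknown Graphons and Unknown Positions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many episodes of play are needed to learn a Nash Equilibrium (NE) of a Graphon Mean-Field Game (GMFG) when the graphons, the dynamics and the positions of all agents are unknown. No contraction, monotonicity, coverage condition or simulator is assumed. First, we give an algorithm whose exploitability after $T$ episodes is $O(T^{-1/4})$ for arbitrary measurable graphons. Second, we improve this to $\tilde O(\sqrt{(\log B)/T})$ for graphons with $B$ blocks and to $\tilde O(T^{-1/2})$ for Lipschitz graphons. The algorithms observe polynomially many agents at unknown random positions, a sampling scheme left open by Zhang et al. (2024). They never recover the graphon, which is not identifiable in this scheme. Finally, we prove matching lower bounds for unregularized games, even when the game and the graphons are known and only the positions are hidden. In particular, learning an $\varepsilon$-NE on an arbitrary graphon takes $\Theta(\varepsilon^{-4})$ episodes.

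## 1 Introduction

Mean-field games make large multi-agent problems tractable by treating all agents as interchangeable. GMFGs drop this restriction: each agent has a position in $[0,1]$, and a graphon specifies how strongly two positions interact (Caines and Huang, 2021; Cui and Koeppl, 2022; Parise and Ozdaglar, 2023). In applications, neither the graphon nor the positions are observed.

Zhang et al. (2024) began the study of learning in this situation. They estimate the graphon from $N$ sampled agents and run a policy optimization method on the estimate. Their guarantees require a contractive game, Lipschitz graphons, coverage conditions, and a simulator that can impose a distribution flow. They also require the sampled positions to be known or to form a grid. In the unknown-grid case, every agent must know which sampled agent is nearest to her. The bound is then $\tilde O(\varepsilon^{-3})$ iterations of $O(\varepsilon^{-12})$ episodes each. They leave unknown random positions open, and they give no lower bound.

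In this paper, nobody knows any position. A learner watches finitely many randomly sampled agents and broadcasts messages. Each agent chooses her policy from these messages and her own past trajectories. We ask how quickly the population can reach an NE.

There are two obstacles. The *statistical* one is that an agent's environment depends on a whole row of the graphon, an infinite-dimensional object seen through a few noisy transitions per episode. The *strategic* one is that any change of policy, including exploration, changes the environment being learned. Without contraction, this feedback need not settle.

**Main Contributions.** Table 1 lists the rates.

- We reduce equilibrium learning to online prediction (Theorem 4.1). Before each episode, the learner announces a self-consistent forecast of the population's behavior. The exploitability is then bounded by the agents' root mean squared prediction error, whatever the structure of the game.
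- We construct two predictors. The first handles every measurable graphon and gives the rate $T^{-1/4}$ (Theorem 6.1). The second pools the sampled agents' data to denoise each agent's observations. Its cost is logarithmic in the number of blocks, although the blocks, their interactions and the memberships are all unknown (Theorem 6.2). For Lipschitz graphons, this gives $\tilde O(\varepsilon^{-2})$ episodes in total, the same dependence on $\varepsilon$ as in single-agent reinforcement learning.
- We prove that these rates are optimal (Section 7). In one fixed finite game, an agent can reach equilibrium only after learning $\varepsilon^{-2}$ hidden coordinates of her type. Each coordinate becomes visible only once the population has learned the previous one, and each takes $\varepsilon^{-2}$ episodes. The rate $T^{-1/4}$ is also optimal when the positions are known and the graphon is not.

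**Table 1: Minimax rates.** Here $\tilde\Theta$ hides only powers of $\log T$ or $\log(1/\varepsilon)$, and $B$ exceeds an absolute constant.

| Graphons | Exploitability | Episodes for an $\varepsilon$-NE | Upper bound | Lower bound |
|---|---|---|---|---|
| Lipschitz | $\tilde\Theta(T^{-1/2})$ | $\tilde\Theta(\varepsilon^{-2})$ | Corollary 6.3 | Proposition 7.2 |
| $B$ blocks | $\tilde\Theta(\min\{\sqrt{(\log B)/T},T^{-1/4}\})$ | $\tilde\Theta(\varepsilon^{-2}\min\{\log B,\varepsilon^{-2}\})$ | Theorems 6.1, 6.2 | Theorem 7.1 |
| Arbitrary | $\Theta(T^{-1/4})$ | $\Theta(\varepsilon^{-4})$ | Theorem 6.1 | Theorem 7.1 |

The results are statistical, and the algorithms are not computationally efficient. Unlike Zhang et al. (2024), we work with finite state spaces. We also measure exploitability rather than distance to the NE, since the NE need not be unique here.

**Paper Outline.** Section 2 reviews earlier work and Section 3 sets up the problem. Section 4 gives the learning algorithm and analyzes it with an estimation oracle. Section 5 builds the estimators, and Section 6 combines the two parts. Section 7 states the lower bounds and Section 8 concludes. The longer proofs are in the appendices.

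## 2 Related Work

Existing convergence guarantees for GMFGs rest on contraction (Cui and Koeppl, 2022; Zhang et al., 2024; Zhou et al., 2024) or monotonicity (Zhang et al., 2023), and they index policies by position. Huo et al. (2023) allow an unknown block matrix, with known memberships and a contraction condition.

For homogeneous games, Huang, Yardim and He (2024) and Huang, He and Krause (2024) showed that such structure is not needed for sample efficiency. The latter paper also covers finitely many observed types. Its bounds scale with the log-cardinality of a model class, and it uses an oracle in which a deviating agent explores without affecting the population. Here the types are unobserved, exploration is part of play, and the class of all graphons has no finite cover. Computing an NE is PPAD-hard even in known homogeneous games (Yardim et al., 2024). Graphon estimation from observed graphs (Gao et al., 2015) is a different problem, since we observe no edges.

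The upper bounds use several known ideas. Fixed points of randomly rounded public forecasts appear in Kakade and Foster (2008). The exploration rule is a variant of the policy-cover inverse gap weighting of Foster et al. (2021). Experts that guess the updates of an online algorithm go back to Ben-David et al. (2009) and Rakhlin et al. (2015). Our combination of scales follows Lepski (1991); for related bounds in realizable online regression, see Attias et al. (2023) and Doron-Arad et al. (2026). We control adaptivity by counting messages, as in Dwork et al. (2015).

The lower bound starts from Lipschitz maps of the Hilbert ball without approximate fixed points (Benyamini and Sternfeld, 1983; Lin and Sternfeld, 1985), and from the related path construction of Hirsch et al. (1989). Multiplying the length of a chain by the cost of each link is familiar from stochastic optimization (Arjevani et al., 2023). We give an explicit map of this kind that a game of constant size can compute through its graphons, and we bound the flow of information along the chain.

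**Notations.** We write $\Delta(\mathcal X)$ for the distributions on $\mathcal X$, and $\mathrm{clip}_M$ for entrywise projection onto $[-M,M]$. On $\mathbb R^N$ we use $\langle u,v\rangle=\frac1N\sum_iu_iv_i$ and its norm $\|\cdot\|$. Kernels act on $L^2$ as integral operators. In the upper bounds, $C$ denotes quantities of size at most $\mathrm{poly}(H,S,A,L_P,L_r,\lambda,d_{\mathcal F})\,e^{O(HL_P)}$, in the parameters defined below. It never depends on $T$, $N$, $B$ or the graphons. We take $T,H,S\ge2$.

## 3 Preliminaries

A GMFG has $S$ states $\mathcal S$, $A$ actions $\mathcal A$, a horizon $H$ and a known initial law $\mu_1$. Its graphons $W_h:[0,1]^2\to[0,1]$, $h\le H$, are symmetric and measurable. A *model* $f$ specifies a mean reward and a transition law,
$$f_h(s,a,z)=\big(r_h(s,a,z),P_h(\cdot\mid s,a,z)\big)\in\mathcal Y:=[0,1]\times\Delta(\mathcal S).$$
Let $\mu_h^\beta$ be the state law at position $\beta$. The agent at $\alpha$ feels the aggregate
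$$z_h^\alpha=\int_0^1W_h(\alpha,\beta)\mu_h^\beta\,d\beta\in\mathcal Z:=\{z\ge0:\|z\|_1\le1\}.$$
Under the true model $f^*$, she therefore faces the Markov Decision Process (MDP) $M_h^\alpha(s,a)=f_h^*(s,a,z_h^\alpha)$. Her observation $o_h\in\mathcal Y$ consists of her reward, which may be random, and the indicator vector of her next state. Its conditional mean is $M^\alpha_h(s_h,a_h)$.

For $\lambda\ge0$, the value of a Markov policy $\pi$ in an MDP $M$ is
$$J(\pi;M)=\mathbb E\sum_{h=1}^H\big[r_h(s_h,a_h)-\lambda\log\pi_h(a_h\mid s_h)\big].$$
All value functions lie in $[0,\bar V]$, where $\bar V=H(1+\lambda\log A)$.

A *profile* assigns a random Markov policy $\pi^\alpha$ to each position, measurably. It determines $\mu_h^\alpha$ and $z_h^\alpha$ recursively in $h$. Its *exploitability* is
$$\Delta=\int_0^1\mathbb E\big[\max_\pi J(\pi;M^\alpha)-J(\pi^\alpha;M^\alpha)\big]\,d\alpha ,$$
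and it is an $\varepsilon$-NE if $\Delta\le\varepsilon$. Randomizing over policies is harmless. The Markov policy with the same state-action marginals induces the same flow and has at least the same entropy.

We make two assumptions about a known class $\mathcal F$ of models.

**Assumption 1 (Lipschitzness).** For every $f\in\mathcal F$, the reward is $L_r$-Lipschitz and the transition law is $L_P$-Lipschitz in $z\in\mathbb R^{\mathcal S}$, in the $\ell_1$ norm.

A model given only on $\mathcal Z$ extends through $z\mapsto z_+/\max\{1,\|z_+\|_1\}$, which at most doubles the constants.

**Assumption 2 (Realizability).** We have $f^*\in\mathcal F$. For each $\sigma\in(0,1]$, there is a $\sigma$-net $\mathcal F_\sigma\subseteq\mathcal F$ in the norm $\sup_{h,s,a,z\in\mathcal Z}\|\cdot\|_1$ with $\log|\mathcal F_\sigma|\le d_{\mathcal F}\sigma^{-2}$.

This covers finite classes and classes that are Lipschitz in a bounded finite-dimensional parameter. The graphons are unrestricted. We say that $W\in\mathcal W(B,\delta)$ if there are graphons $W'_h$, constant on the blocks of one measurable partition of $[0,1]$ into $B$ parts, with $\|W_h-W_h'\|_{\rm op}\le\delta$ for all $h$.

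### 3.1 Sampling Scheme

We sample $N$ agents at independent uniform positions $\xi_1,\dots,\xi_N$. No position is revealed to anyone. A *protocol* proceeds in episodes:

1. The learner sees the past trajectories of the sampled agents and broadcasts messages.
2. Every agent chooses a policy from the messages, her own past trajectories, and private randomness independent of her position.
3. All agents play the game once.

The sampled agents have measure zero. Hence the messages determine the profile of episode $t$, which assigns to $\alpha$ the law of the policy chosen by an agent at $\alpha$. We write $\Delta_t$ for its exploitability. The output after $T$ episodes is the profile chosen for episode $T+1$.

Expectations below involve a *generic agent*, whose position $\alpha$ is uniform and independent of the sample. Her aggregates, MDP, states and actions in episode $t$ are $z_{t,h}$, $M_t$, $s_{t,h}$ and $a_{t,h}$. A superscript $i$ refers to the $i$th sampled agent. The *sample record* consists of the sampled positions and all $T$ episodes of sampled trajectories. Given this record and $\alpha$, the generic agent faces a fixed sequence of messages and MDPs.

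### 3.2 The Graphon Is Not Identifiable

**Proposition 3.1.** Suppose that $\int W_h(\alpha,\beta)\,d\beta=p_h$ for all $\alpha$ and $h$. Under any protocol, the sampled trajectories have the same law as for the constant graphons $p_h$.

*Proof.* Fix the messages. Suppose that, up to some step, the law of an agent's history does not depend on her position. Then $z^\alpha_h=p_h\mu_h$ for all $\alpha$, so the same holds after the next step. Induction gives the claim. ∎

Thus the Lipschitz graphon $\frac12+\frac12\cos2\pi(\alpha-\beta)$ cannot be distinguished from the constant $\frac12$, for any $N$ and $T$. An algorithm must reach an NE without recovering the graphon.

## 4 Learning Algorithm for GMFG

### 4.1 Design of the Algorithm

**Candidate aggregates.** Let $x_{t,h}(s)\in\{0,1\}^N$ mark the sampled agents in state $s$ at step $h$ of episode $t$. For $m\in\mathbb R^N$, write $\langle m,x_{t,h}\rangle=(\langle m,x_{t,h}(s)\rangle)_{s\in\mathcal S}$. After episode $t$, the learner broadcasts the *counts*
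$$G_{t,h}(u,s',s)=\langle x_{u,h}(s'),x_{t,h}(s)\rangle,\qquad u\le t.$$
A *step sequence* $\zeta=(\zeta_t)_{t\le T}$, with $\zeta_t\in[-1,1]^{\mathcal S}$, defines a guess for an agent's weights on the sampled agents:
$$m^\zeta_{1,h}=0,\qquad m^\zeta_{t+1,h}=\mathrm{Proj}\Big(m^\zeta_{t,h}+\sum_s\zeta_t(s)x_{t,h}(s)\Big).$$
Here $\mathrm{Proj}$ is the projection onto the unit ball, which is a rescaling. Therefore $m^\zeta_{t,h}=\sum_{u<t,s'}b(u,s')x_{u,h}(s')$, with coefficients $|b|\le1$ that can be computed from the counts.

A *plan* for episode $t$ is an array $g_h(u,s',s)\in[0,1]$, $u<t$, that forecasts the next counts. The *hindsight* and *planned* aggregates of $\zeta$ are
$$z^\zeta_{t,h}=\langle m^\zeta_{t,h},x_{t,h}\rangle,\qquad\hat z^\zeta_{t,h}(g)=\sum_{u<t,s'}b(u,s')\,g_h(u,s',\cdot).$$
An agent rounds a plan to $\tilde g=\lfloor Ng+U\rfloor/N$, where $U$ has private independent entries uniform on $[0,1)$. An *estimator* turns her history, the earlier messages and $\tilde g$ into an MDP $\hat M_t(\tilde g)$.

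**Exploration.** Fix $\gamma>0$ and an MDP $\hat M$. Let $\mathrm{gap}(\pi)=\max_{\pi'}J(\pi';\hat M)-J(\pi;\hat M)$. Let $\hat d^\pi(x)$ be the probability that $\pi$ visits $x=(h,s,a)$ in $\hat M$. For each $x$, set
$$\pi_x\in\arg\max_\pi\frac{\hat d^\pi(x)^2}{\gamma+\mathrm{gap}(\pi)},\qquad p_x=\frac{\gamma}{HSA\,(\gamma+\mathrm{gap}(\pi_x))}.$$
The distribution $p_\gamma(\hat M)$ puts mass $p_x$ on each $\pi_x$, and the remaining mass on an optimal policy of $\hat M$. Here and below, ties are broken by fixed measurable rules.

**Consistency.** Suppose that an agent rounds $g$ and draws her policy from $p_\gamma(\hat M_t(\tilde g))$. Let $\hat\mu_{t,h}(\cdot\,;g)$ be the law that her state would have if the dynamics were those of $\hat M_t(\tilde g)$. The learner can compute this law for each sampled agent, and so can compute
$$\Psi_t(g)_h(u,s',s)=\frac1N\sum_i\mathbf 1\{s^i_{u,h}=s'\}\,\hat\mu^i_{t,h}(s;g).$$

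> **Algorithm 1.** For $t=1,\dots,T$:
> 1. The learner broadcasts a plan $g_t$ with $\|\Psi_t(g_t)-g_t\|_\infty\le2/N$, whose entries are multiples of $1/(N^2THS^2)$.
> 2. Each agent rounds $g_t$ to $\tilde g$ and plays a policy drawn from $p_\gamma(\hat M_t(\tilde g))$.
> 3. The learner broadcasts the counts $G_t$, and any extra message that the estimator needs.
>
> **Output:** the learner announces a uniformly random episode, and each agent reuses her policy from that episode.

### 4.2 Convergence Analysis

The *planning error* is
$$\omega_{t,h}=\sup_{\zeta,\tilde g}\big\|z^\zeta_{t,h}-\hat z^\zeta_{t,h}(\tilde g)\big\|_1 ,$$
where $\tilde g$ ranges over the possible roundings of $g_t$. We first assume that the estimator is accurate up to this error.

**Assumption 3 (Estimation oracle).** Each extra message takes at most $(T+1)^{2BTHS^2A}$ values. There are quantities $e_{t,h}(s,a)\ge0$, determined by the sample record and the generic agent's position and history before episode $t$, with the following properties. For every rounding $\tilde g$ and every $(s,a)$, the components of $\hat M_t(\tilde g)$ and $M_t$ satisfy
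$$|\hat r_{t,h}-r_{t,h}|\le e_{t,h}+8L_r\omega_{t,h},\qquad\|\hat P_{t,h}-P_{t,h}\|_1\le e_{t,h}+8L_P\omega_{t,h}.$$
Moreover, $\mathbb E\sum_{t,h}e_{t,h}(s_{t,h},a_{t,h})^2\le\mathrm{Est}$.

Set $\Lambda=5BT^2HS^2A\log(NTHS)$, with $B=1$ if there are no extra messages. Counting entries shows that the $T$ episodes produce at most $e^\Lambda$ different message sequences.

**Theorem 4.1.** Under Assumptions 1 and 3, if $N\ge\Lambda$, then Algorithm 1 is well defined and
$$\mathbb E\Delta_{T+1}=\frac1T\sum_{t=1}^T\mathbb E\Delta_t\le3\gamma+\frac C\gamma\Big(\frac{\mathrm{Est}}T+\frac\Lambda N\Big).$$

The iterates need not converge. Each profile is close to an equilibrium of the game that the agents predict, so it can be exploitable only if their predictions are wrong.

## 5 Model Estimation From Histories

For an MDP $y$, define the observed loss and the unobserved error
$$\ell_t(y)=\sum_h\|o_{t,h}-y_h(s_{t,h},a_{t,h})\|_2^2,\qquad\mathcal E_t(y)=\sum_h\|(y_h-M_{t,h})(s_{t,h},a_{t,h})\|_2^2 .$$
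*Exponential weights* over a finite family of MDP sequences $(y^\theta_t)$ starts from the uniform distribution $q_1$. It updates by $q_{t+1}(\theta)\propto q_t(\theta)e^{-\ell_t(y_t^\theta)/(24H)}$.

A model $f$ and a step sequence $\zeta$ form a hypothesis $\theta$ for step $h$. Its hindsight and planned predictions are
$$M^\theta_{t,h}=f_h(\cdot,\cdot,z^\zeta_{t,h}),\qquad\hat M^\theta_{t,h}=f_h(\cdot,\cdot,\hat z^\zeta_{t,h}(\tilde g)).$$
Their rewards differ by at most $L_r\omega_{t,h}$, and their transitions by at most $L_P\omega_{t,h}$.

### 5.1 Arbitrary Graphons

In **Estimator I**, a hypothesis consists of a model in $\mathcal F_{T^{-1/4}}$ and, for each $h$, a step sequence with entries $\pm T^{-1/2}$. Each agent runs exponential weights on the hindsight predictions $M_t^\theta$. She outputs $\hat M_t=\mathbb E_{\theta\sim q_t}\hat M^\theta_t$. In effect, her prior on her row of the graphon is a random walk.

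**Theorem 5.1.** Under Assumptions 1 and 2, for all graphons, Estimator I satisfies Assumption 3 with $\mathrm{Est}\le C(\sqrt T+T\Lambda/N)$.

### 5.2 Graphons with Few Blocks

**Estimator II** first denoises the episode just played. It then uses the denoised values to predict the next one.

*Denoising.* A *codebook* for episode $t$ is a family of MDPs $\mathsf c=(\mathsf c^b_u)_{b\le B,u\le t}$ whose entries are multiples of $1/T$. Given $\mathsf c$, an agent runs exponential weights over $b$ through episode $t-1$. Let $y_t^{\mathsf c}$ be the resulting average of the MDPs $\mathsf c^b_t$. After episode $t$, the learner broadcasts a codebook $\hat{\mathsf c}_t$ that minimizes $\sum_i\ell^i_t(y_t^{\mathsf c,i})$. Each agent sets $y_t=y_t^{\hat{\mathsf c}_t}$.

*Prediction.* Let $L=L_P+L_r+3$. We use the scales $\sigma=2^{-j}$ for $0\le j\le\lceil\frac12\log_2T\rceil$. The set $\Theta_\sigma$ consists of the pairs $(f,\zeta)$ with $f\in\mathcal F_\sigma$, with $\zeta_t\in\{0\}\cup\{\pm\sigma\}^{\mathcal S}$, and with at most $\sigma^{-2}$ nonzero steps.

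For each $h$ and $\sigma$, the agent keeps a distribution $q^\sigma_{t,h}$ on $\Theta_\sigma$, initially uniform. After episode $t$, she *penalizes* each $\theta$ with
$$\|(M^\theta_{t,h}-y_{t,h})(s_{t,h},a_{t,h})\|_1>(L-1)\sigma$$
by halving its weight, and she renormalizes.

Fix $(h,s,a)$. Call $p\in\Delta(\mathcal S)$ *central at scale $\sigma$* if
$$q^\sigma_{t,h}\big(\theta:\|\hat P^\theta_{t,h}(\cdot\mid s,a)-p\|_1\le2L\sigma\big)>\tfrac12 .$$
Every point is central at scale $1$. The output $\hat P_{t,h}(\cdot\mid s,a)$ is a point that is central at all scales at least $\sigma$, with $\sigma$ as small as possible. The reward $\hat r_{t,h}(s,a)$ is chosen by the same rule.

**Theorem 5.2.** Under Assumptions 1 and 2, if $W\in\mathcal W(B,\delta)$, then Estimator II satisfies Assumption 3 with
$$\mathrm{Est}\le C\log T\,\big(\log(BT)+T\delta^2+T\Lambda/N\big).$$

The agent pays $\log B$ to locate herself. The cost of learning what the blocks look like falls on $N$ rather than on $T$.

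## 6 Combination of Optimization and Estimation Results

The next two results follow by substituting Theorems 5.1 and 5.2 into Theorem 4.1. Both hold under Assumptions 1 and 2, for every $\lambda\ge0$.

**Theorem 6.1.** Use Estimator I with $\gamma=T^{-1/4}$ and $N\ge\sqrt T\Lambda$, which allows $N=\tilde O(T^{5/2})$. For all measurable graphons,
$$\mathbb E\Delta_{T+1}=\frac1T\sum_{t\le T}\mathbb E\Delta_t\le CT^{-1/4}.$$

**Theorem 6.2.** Use Estimator II with $N\ge T\Lambda$, which allows $N=O(BT^3\log(BT))$, and with
$$\gamma=\sqrt{\log T}\,\Big(\sqrt{\tfrac{\log(BT)}T}+\delta\Big).$$
For all $W\in\mathcal W(B,\delta)$, we have $\mathbb E\Delta_{T+1}=\frac1T\sum_{t\le T}\mathbb E\Delta_t\le C\gamma$.

An $L_W$-Lipschitz graphon is within $L_W/B$ of a step function on $B$ equal intervals. Taking $B=\lceil\sqrt T\rceil$ gives the following.

**Corollary 6.3.** For $L_W$-Lipschitz graphons, $\tilde O(T^{7/2})$ agents at unknown random positions suffice for $\mathbb E\Delta_{T+1}\le C(1+L_W)(\log T)/\sqrt T$.

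The two theorems meet at $\log B\approx\varepsilon^{-2}$. This is the number of blocks in the weak regularity lemma of Frieze and Kannan (1999).

## 7 Lower Bounds

In this section $\lambda=0$. Regularization changes the exploitability by at most $\lambda H\log A$, so the bounds persist when $\lambda$ is a small multiple of the rate.

**Theorem 7.1.** There are absolute constants $c_*>0$ and $B_0$, and one finite game $f^\star$, with the following property. For all $T$ and all $B\ge B_0$, there is $W\in\mathcal W(B,0)$ such that every protocol satisfies
$$\Delta_t\ge c_*\min\Big\{\sqrt{\frac{\log B}T},\,T^{-1/4}\Big\}\qquad\text{for all }t\le T+1,\text{ with probability one.}$$
The protocol may use any $N$ and may depend on $f^\star$ and $W$. In $f^\star$, the rewards are deterministic functions of the state and $L_P\le1/H$.

An equilibrium action carries only a bounded number of bits about an agent's type. The bound therefore does not follow from the difficulty of estimating the type. The proof forces the coordinates of the type to be learned in order.

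**Proposition 7.2.** There is a game with $S=A=H=2$ such that, for each $T$, some known $1$-Lipschitz graphon forces $\Delta_{T+1}\ge1/(32\sqrt T)$ for every protocol.

**Corollary 7.3.** Suppose that every agent knows her position, the learner knows the sampled positions, and $f^\star$ is known. For every such protocol with finite $N$, some unknown graphons force $\mathbb E\Delta_{T+1}\ge\frac12c_*T^{-1/4}$.

## 8 Conclusion

Equilibria of GMFGs can be learned from actual play without contraction and without any knowledge of the graphon or the positions. The episode complexity is $\varepsilon^{-2}$ times the logarithm of the number of blocks, up to logarithmic factors, and it saturates at $\varepsilon^{-4}$. We have not optimized $N$, and we do not know whether the factor $e^{O(HL_P)}$ is necessary. Continuous state spaces and the optimal rates for fixed $\lambda>0$ also remain open.

---

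# Appendix

Appendices A–C use the technical lemmas of Appendix F.

## A Proof of Theorem 4.1

The proof has four steps. We show that the plan exists, bound the exploitability by the prediction error, bound the planning error, and combine the bounds.

**Step 1: Existence of the plan.** Round two plans $g$ and $g'$ with the same $U$. The results differ with probability at most $N\|g-g'\|_1$. Hence $\|\Psi_t(g)-\Psi_t(g')\|_\infty\le N\|g-g'\|_1$, with no continuity required of the estimator.

By Brouwer's theorem, $\Psi_t$ has a fixed point in the cube of plans. This cube has dimension at most $THS^2$, so some grid point is within $1/N^2$ of the fixed point in $\ell_1$. That grid point satisfies Line 1 of the algorithm. Every rounding of it satisfies
$$\|\tilde g-\Psi_t(g_t)\|_\infty\le3/N.\tag{1}$$

**Step 2: Exploration.** Let $M$ and $\hat M$ be MDPs. Put $D(x)=\|M_h(s,a)-\hat M_h(s,a)\|_1\le3$ for $x=(h,s,a)$, and let $d^\pi$ denote visit probabilities in $M$. Write $n_0=HSA$, $p=p_\gamma(\hat M)$ and $Q=\mathbb E_{\pi\sim p}(\hat d^\pi\cdot D)^2$.

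By construction, $\mathbb E_p\,\mathrm{gap}\le\gamma$. For any policy $\pi'$, the choice of $\pi_x$ gives
$$\hat d^{\pi'}(x)^2\le(\gamma+\mathrm{gap}(\pi'))\,n_0\,p_x\,\hat d^{\pi_x}(x)^2/\gamma .$$
Also $\sum_xp_x\hat d^{\pi_x}(x)^2D(x)^2\le Q$. By Cauchy–Schwarz,
$$(\hat d^{\pi'}\cdot D)^2\le(\gamma+\mathrm{gap}(\pi'))\,n_0^2Q/\gamma .$$
Lemma F.1 and the AM–GM inequality now give
$$J(\pi';M)-\mathbb E_pJ(\pi;M)\le\gamma-\mathrm{gap}(\pi')+\bar V\,\hat d^{\pi'}\!\cdot D+\bar V\sqrt Q\le3\gamma+\frac{\bar V^2n_0^2Q}{2\gamma}.$$
Lemma F.1 also gives $\hat d^\pi\cdot D\le(1+3H)\,d^\pi\cdot D$. Thus $Q\le16H^3\,\mathbb E_p(d^\pi\cdot D^2)$, and
$$\max_{\pi'}J(\pi';M)-\mathbb E_pJ(\pi;M)\le3\gamma+\frac C\gamma\,\mathbb E_p(d^\pi\cdot D^2).\tag{2}$$

**Step 3: The planning error.** Fix $t$. Let $\mu_h$ be the law of an agent's state $s_{t,h}$ given her position, her earlier history and the messages through $g_t$. Let $\hat\mu_h=\hat\mu_{t,h}(\cdot\,;g_t)$. Define
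$$v_h^2=\mathbb E\|\mu_h-\hat\mu_h\|_1^2,\qquad w_h^2=\mathbb E\,\omega_{t,h}^2,\qquad\epsilon_t^2=\mathbb E\sum_he_{t,h}(s_{t,h},a_{t,h})^2 .$$
By (1), the bound $|b|\le1$, and Cauchy–Schwarz,
$$\omega_{t,h}\le\sup_\zeta\big\|\langle m^\zeta_{t,h},x_{t,h}-(\mu_h^i)_i\rangle\big\|_1+\Big(\frac1N\sum_i\|\mu_h^i-\hat\mu_h^i\|_1^2\Big)^{1/2}+\frac{3TS^2}N .$$

Consider the first term. Given the sampled positions and the past, the states $s^i_{t,h}$ are independent with laws $\mu_h^i$. Each fixed unit vector $u$ therefore has $\mathbb E\|\langle u,x_{t,h}-(\mu_h^i)_i\rangle\|_2^2\le1/N$. All the $m^\zeta_{t,h}$ lie in the unit ball of a subspace of dimension at most $TS$ that is determined by the past. Summing over an orthonormal basis, the first term has second moment at most $TS^2/N\le\Lambda/N$.

By Lemma F.2(b) with $b_0=4$, the second term has second moment at most $\frac32v_h^2+8\Lambda/N$. The third term is at most $\sqrt{\Lambda/N}$. Hence
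$$w_h\le\tfrac32v_h+5\sqrt{\Lambda/N}.$$

The laws $\mu_h$ and $\hat\mu_h$ average over the same rounding and the same policy draw. Lemma F.1, Assumption 3 and Minkowski's inequality give
$$v_h\le\sqrt H\epsilon_t+8L_P\sum_{l<h}w_l .$$
By induction on $h$,
$$w_h\le(1+12L_P)^{h-1}\big(\tfrac32\sqrt H\epsilon_t+5\sqrt{\Lambda/N}\big).\tag{3}$$

**Step 4: Conclusion.** Apply (2) to $M_t$ and $\hat M_t(\tilde g)$. Assumption 3 gives $D\le2e_{t,h}+8(L_P+L_r)\omega_{t,h}$. Taking expectations and using (3),
$$\mathbb E\Delta_t\le3\gamma+\frac C\gamma\Big(\epsilon_t^2+\frac\Lambda N\Big).$$
Average over $t$. The output profile is the profile of a uniformly random episode, which gives the stated equality. ∎

## B Proof of Theorem 5.1

Let $w_h^*=(W_h(\alpha,\xi_i))_{i\le N}$, so that $\|w_h^*\|\le1$. Define the sampling error
$$\rho_{t,h}=\|\langle w_h^*,x_{t,h}\rangle-z_{t,h}\|_1 .$$
For fixed $\alpha$, apply Lemma F.2(a) to the family indexed by message sequences and by sign vectors in $\{\pm1\}^{\mathcal S}$. Integrating over $\alpha$ gives
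$$\mathbb E\rho_{t,h}^2\le4\Lambda/N.\tag{4}$$

Take $e_{t,h}(s,a)=\mathbb E_{\theta\sim q_t}\|(M^\theta_{t,h}-M_{t,h})(s,a)\|_1$. The two pointwise bounds of Assumption 3 follow from the triangle inequality. Moreover,
$$\sum_he_{t,h}(s_{t,h},a_{t,h})^2\le(S+1)\,\mathbb E_{q_t}\mathcal E_t(M_t^\theta).$$
We bound the right side through Lemma F.3, with the following comparison distribution $\nu$.

Under $\nu$, the model is a fixed element of $\mathcal F_{T^{-1/4}}$ closest to $f^*$. For each $h$, the steps are drawn sequentially. Let $\eta=T^{-1/2}$, and put $u_t=\langle w_h^*-m^\zeta_{t,h},x_{t,h}\rangle\in[-2,2]^{\mathcal S}$. Draw the signs $\zeta_t(s)/\eta$ independently with means $u_t(s)/2$.

Every coordinate of $\sum_s\zeta_t(s)x_{t,h}(s)$ equals $\pm\eta$. Since projection onto the ball does not increase the distance to $w_h^*$,
$$\mathbb E_\nu\|w_h^*-m^\zeta_{t+1,h}\|^2\le\mathbb E_\nu\|w_h^*-m^\zeta_{t,h}\|^2-\eta\,\mathbb E_\nu\|u_t\|_2^2+\eta^2 .$$
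Summing over $t$ gives $\sum_t\mathbb E_\nu\|u_t\|_2^2\le2\sqrt T$.

A sign with mean $v$ has KL divergence at most $v^2$ from a fair sign. By the chain rule, $\mathrm{KL}(\nu\|q_1)\le(d_{\mathcal F}+H/2)\sqrt T$. Finally, under $\nu$ and at every $(s,a)$,
$$\|M^\theta_{t,h}-M_{t,h}\|_1\le T^{-1/4}+(L_P+L_r)\big(\sqrt S\|u_t\|_2+\rho_{t,h}\big).$$
With (4), this gives $\mathbb E\sum_t\mathbb E_\nu\mathcal E_t(M_t^\theta)\le C(\sqrt T+T\Lambda/N)$. Lemma F.3 completes the proof. ∎

## C Proof of Theorem 5.2

**Step 1: The denoised values are accurate.** Let $z'_{t,h}$ be the aggregate obtained by applying the block graphon $W'_h$ to the true flow. It depends on the agent only through her block. Since $\sum_s\int\mu^\beta_{t,h}(s)^2d\beta\le1$, we have $\mathbb E\|z'_{t,h}-z_{t,h}\|_1^2\le S\delta^2$.

Let $\mathsf c^*$ be the codebook that lists $f^*_h(\cdot,\cdot,z'_{t,h})$ for each block, rounded within $(S+1)/T$ in $\ell_1$. It is determined by the sample record. Apply Lemma F.3 with $\nu$ equal to the point mass at the agent's block. With Jensen's inequality, this gives
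$$\mathbb E\sum_t\mathcal E_t(y_t^{\mathsf c^*})\le C(1+\log B+T\delta^2).$$

Next, fix $t$ and consider the functions $\ell_t(y_t^{\mathsf c})-\ell_t(M_t)$. They are indexed by a message sequence and a codebook, so there are at most $e^{2\Lambda}$ of them. By (9) in Appendix F, they satisfy Lemma F.2(b) with $b_0=12H$, and their population means are the means of $\mathcal E_t(y_t^{\mathsf c})$. The codebook $\hat{\mathsf c}_t$ minimizes their sample average. Therefore
$$\mathbb E\,\mathcal E_t(y_t)\le3\,\mathbb E\,\mathcal E_t(y_t^{\mathsf c^*})+192H\Lambda/N .$$

Define
$$u_{t,h}=(L_P+L_r)\rho_{t,h}+\|(y_{t,h}-M_{t,h})(s_{t,h},a_{t,h})\|_1 .$$
Using (4), we conclude that
$$\mathbb E\sum_{t,h}u_{t,h}^2\le C(1+\log B+T\delta^2+T\Lambda/N).\tag{5}$$

**Step 2: Each scale makes few mistakes.** Fix $h$ and $\sigma$. We construct a good hypothesis. Its model is an element of $\mathcal F_\sigma$ closest to $f^*$. Let $v_t=\langle w_h^*-m^\zeta_{t,h},x_{t,h}\rangle$. If $\|v_t\|_1>\sigma$, set $\zeta_t=\sigma\,\mathrm{sign}(v_t)$, with $\mathrm{sign}(0)=1$. Otherwise set $\zeta_t=0$.

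Each nonzero step lowers $\|w_h^*-m^\zeta_{t,h}\|^2$ by at least $2\sigma^2-\sigma^2$. There are therefore at most $\sigma^{-2}$ such steps, and the hypothesis belongs to $\Theta_\sigma$.

When $\zeta_t=0$, its distance from $y_{t,h}$ at the visited pair is at most $(L-2)\sigma+u_{t,h}$. It is then penalized only if $u_{t,h}>\sigma$. So it is penalized at most $\sigma^{-2}(1+\sum_tu_{t,h}^2)$ times.

Let $\kappa_t$ be the $q^\sigma_{t,h}$-mass penalized in episode $t$. The total unnormalized weight is multiplied by $1-\kappa_t/2$ in that episode. Comparing it with the weight of the good hypothesis gives
$$\sum_t\kappa_t\le2\sigma^{-2}\Big(1+\sum_tu_{t,h}^2\Big)+2\log|\Theta_\sigma| .$$
Here $\log|\Theta_\sigma|\le\sigma^{-2}(d_{\mathcal F}+\log(1+T2^S))$.

Define
$$\Phi_{t,h}(s,a)=\sum_\sigma\sigma^2\,q^\sigma_{t,h}\big(\theta:\|(M^\theta_{t,h}-M_{t,h})(s,a)\|_1>L\sigma\big).$$
At the visited pair, the probability in the term for $\sigma$ is at most $\kappa_t+\mathbf 1\{u_{t,h}>\sigma\}$. Summing over the $O(\log T)$ scales,
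$$\sum_t\Phi_{t,h}(s_{t,h},a_{t,h})\le C\log T\Big(\log T+\sum_tu_{t,h}^2\Big).\tag{6}$$

**Step 3: Combining the scales.** Fix $(h,s,a)$ and $\tilde g$, and drop them from the notation. Let $\sigma^*$ be the smallest scale such that the true $P$ is central at all scales at least $\sigma^*$. Then $\hat P$ is central at $\sigma^*$ as well. Some $\hat P^\theta$ is within $2L\sigma^*$ of both, so $\|\hat P-P\|_1\le4L\sigma^*$.

If $\sigma^*$ is the finest scale, then $\sigma^*\le T^{-1/2}$. Otherwise $P$ is not central at $\sigma=\sigma^*/2$. In that case, hypotheses of mass at least $\frac12$ have $\|\hat P^\theta-P\|_1>2L\sigma$. Since $\|\hat P^\theta-P^\theta\|_1\le L_P\omega$, either $L\sigma<L_P\omega$ or $\sigma^2\le2\Phi$. In all cases,
$$\|\hat P-P\|_1\le4LT^{-1/2}+8L\sqrt{2\Phi}+8L_P\omega .$$
The same argument applies to the reward, with $L_r$ in place of $L_P$. Take $e_{t,h}=4LT^{-1/2}+8L\sqrt{2\Phi_{t,h}}$, and apply (5) and (6). ∎

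## D Proof of Theorem 7.1

We construct a map on $\mathbb R^k$ whose approximate fixed points all involve the last two coordinates. We compute it with a circuit whose size does not depend on $k$, and we turn the circuit into a game. We then show that information travels slowly along the coordinates. Throughout this appendix, constants do not depend on $k$ or $T$.

### Step 1: A map with only distant fixed points

Let $k\ge4$, $\rho_0=1/50$ and $\eta=10^{-3}$. For $c\in\mathbb R^k$, define
$$\tau(c)=\rho_0+\Big(\sum_{l\ge j+2}c_j^2c_l^2\Big)^{1/4},\qquad v_j=(c_j-\tau(c))_+,\qquad\rho=\|v\|_2,\qquad p=\frac v{\max\{\rho,\rho_0\}}.$$
Two non-adjacent coordinates cannot both exceed $\tau(c)$. So $p$ is supported on at most two adjacent indices.

Let $e_j$ be the standard basis. Define the forward shift by $\mathsf S_+e_j=e_{j+1}$ and $\mathsf S_+e_k=0$. Define the backward shift by $\mathsf S_-p=\mathsf S_+^\top p+p_1e_1$.

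Let $\varphi_0,\dots,\varphi_3$ be the piecewise linear partition of unity on $[0,\infty)$ with $\varphi_i((i+1)\rho_0)=1$. Thus $\varphi_0=1$ below $\rho_0$, and $\varphi_3=1$ above $4\rho_0$. Put
$$\Gamma(c)=\varphi_0(\rho)e_1+\varphi_1(\rho)\mathsf S_-p+\varphi_2(\rho)p+\varphi_3(\rho)\mathsf S_+p .$$
Then $\|\Gamma(c)\|_2\le\sqrt2$. As a function of $v\in\mathbb R^k$, this formula is Lipschitz with an absolute constant.

**Lemma D.1.** If $\|\Gamma(c)-c\|_2\le\eta$, then $\max\{c_{k-1},c_k\}>\rho_0$.

*Proof.* Suppose not, so that $p_{k-1}=p_k=0$. Let $g=\Gamma(c)$. If $p_j>0$, then $c_j>\rho_0>\eta$, and so $g_j>0$. Thus the support of $p$ lies in the support of $g$.

If $\rho\ge4\rho_0$, then $g=\mathsf S_+p$ vanishes at the first index in the support of $p$. This is impossible, so $\rho<4\rho_0$.

If $\rho\le2\rho_0$, then $g=\varphi_0e_1+\varphi_1\mathsf S_-p$. This vanishes at the last index in the support of $p$, unless that index is $1$. So $p$ is a multiple of $e_1$, and it equals $e_1$ whenever $\varphi_1>0$. Hence $g=e_1$.

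If $2\rho_0<\rho<4\rho_0$, then $g=(1-s)p+s\mathsf S_\pm p$ for some $s\in[0,1]$. Here $p$ is a unit vector with adjacent entries $a,b\ge0$. Up to reflection and exchanging $a$ and $b$, the entries of $g$ are
$$\big((1-s)a,\ (1-s)b+sa,\ sb\big),$$
unless $g$ is supported on $\{1,2\}$.

In the last two cases, $g\ge0$ is supported on three consecutive indices, and its entries sum to at least $1$. The middle entry is at least twice the geometric mean of the outer two. Hence $\max_jg_j\ge\frac13$ and $\tau(g)\le\rho_0+\frac12\max_jg_j$. Moreover,
$$|\tau(c)-\tau(g)|\le\|cc^\top-gg^\top\|_F^{1/2}\le\sqrt{3\eta}.$$
Therefore
$$\rho\ge\max_jc_j-\tau(c)\ge\tfrac16-\rho_0-\eta-\sqrt{3\eta}>4\rho_0,$$
a contradiction. ∎

### Step 2: A circuit of constant size

Let $Q\ge2$ be an integer, chosen below, and let $n=2Q+3$. A *type* is a vector $\vartheta$ of $k$ independent coordinates, each uniform on $\{2\pi i/n:0\le i<n\}$. The functions $\chi_m(x)=\sqrt2\cos mx$, $1\le m\le Q+1$, are centered and orthonormal on this set. For the rest of this appendix, $\|\cdot\|$ is the $L^2$ norm.

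Encode a vector $c$ isometrically as $[c]=\sum_jc_j\chi_1(\vartheta_j)$. Independence gives $\mathbb E[c]^4\le3\|c\|_2^4$. So for $M_0=2\cdot10^4$, and for any $Q$,
$$\|[g]-\mathrm{clip}_{M_0}[g]\|\le\eta/4\qquad\text{whenever }\|g\|_2\le\sqrt2.\tag{7}$$

For $d\in\{-1,0,1\}$, define the kernel
$$U_{m,m',d}(\vartheta,\vartheta')=\sum_{j:\ j,\,j+d\in\{1,\dots,k\}}\chi_{m'}(\vartheta_{j+d})\,\chi_m(\vartheta'_j).$$
A *gate* is one of the following symmetric kernels:

- $U_{m,m',d}+U_{m,m',d}^\top$;
- the projection $\Pi=U_{1,1,0}$;
- the constant $1$;
- $\chi_1(\vartheta_1)+\chi_1(\vartheta_1')$.

Every gate has operator norm at most $2$.

**Lemma D.2.** There are $Q$, $R$, gates $\mathsf T_1,\dots,\mathsf T_R$ and continuous functions $\psi_l:\mathbb R^l\to\mathbb R$, all specified independently of $k$, with the following property. For $\|c\|_2\le M_0$, the functions
$$y_0=[c],\qquad y_l=\mathsf T_l\,\psi_l(y_0,\dots,y_{l-1})$$
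satisfy $\|y_R-[\Gamma(c)]\|\le\eta/4$. As $M\to\infty$, both $\|y_l-\mathrm{clip}_My_l\|$ and $\|\psi_l(y)-\psi_l(\mathrm{clip}_My)\|$ tend to zero, uniformly in $k$ and $c$.

*Proof.* We store vectors by their encodings and scalars as constant functions. Four operations are available.

1. The last gate, applied to $1$, produces $[e_1]$.
2. The constant gate, applied to $[c'][c'']$, produces the inner product of $c'$ and $c''$.
3. The gate $\Pi$ produces any linear combination of stored vectors whose coefficients are continuous functions of stored scalars.
4. Two gates produce the entrywise power $(c')^q$, for $1\le q\le Q$, shifted by $d$ places.

To verify the fourth, fix all coordinates except $\vartheta_j$. Then $[c']^q$ is a cosine polynomial of degree $q$ in $\vartheta_j$, with top term $2^{(1-q)/2}(c_j')^q\chi_q(\vartheta_j)$. So $U_{q,q+1,0}+U_{q,q+1,0}^\top$ maps $2^{(q-1)/2}[c']^q$ to $\sum_j(c'_j)^q\chi_{q+1}(\vartheta_j)$. Next, $U_{q+1,1,d}+U_{q+1,1,d}^\top$ maps this to the encoding of the shifted power. In both applications, the transposed part contributes zero.

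Write $c^2$ for the entrywise square. The identity
$$\sum_{l\ge j+2}c_j^2c_l^2=\tfrac12\big(\|c\|_2^4-\|c^2\|_2^2\big)-c^2\cdot\mathsf S_+c^2$$
shows that $\tau(c)$ is a continuous function of stored scalars.

The function $(x,\tau)\mapsto(x-\tau)_+/x$, set to zero for $x\le\tau$, is continuous on $[-M_0,M_0]\times[\rho_0,\rho_0+M_0]$. By the Weierstrass theorem, it is within any given $\eta'$ of a polynomial. We thus obtain $\tilde v=\sum_{q=1}^Qb_q(\tau(c))\,c^q$ with $\|\tilde v-v\|_2\le\eta'M_0$. The formula for $\Gamma$, evaluated at $\tilde v$, uses only the four operations. It is within $\eta/4$ of $\Gamma(c)$ when $\eta'$ is small.

Each $y_l$ is either a bounded constant or a sum $\sum_jc'_j\chi_m(\vartheta_j)$ with $\|c'\|_2$ bounded. Every moment of $y_l$ is therefore bounded uniformly in $k$ and $c$. Each $\psi_l$ is a polynomial in its nonconstant arguments, with coefficients continuous in the constant ones. So for large $M$, the fourth moments of $\psi_l(y)$ and $\psi_l(\mathrm{clip}_My)$ are uniformly bounded. Clipping has an effect only on an event whose probability tends to zero uniformly. Cauchy–Schwarz gives the last claim. ∎

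We now choose tolerances $\eta_0\le\dots\le\eta_R=\eta/4$ in reverse order. Given $\eta_l$, choose $\tilde\psi_l=\psi_l\circ\mathrm{clip}_{M_l}$ with $\|\tilde\psi_l(y)-\psi_l(y)\|\le\eta_l/8$ for all $k$ and $c$. This function is bounded and uniformly continuous. Hence there is $\eta_{l-1}\in(0,\eta_l]$ such that, for all random variables $a_i$,
$$\max_{i<l}\|a_i-y_i\|\le\eta_{l-1}\quad\Longrightarrow\quad\|\tilde\psi_l(a)-\psi_l(y)\|\le\eta_l/4.\tag{8}$$
Next, choose $M$ with $\|y_l-\mathrm{clip}_My_l\|\le\eta_0/8$ for all $l$. Finally, close the circuit into a loop by setting $\mathsf T_0=\Pi$ and $\tilde\psi_0(a)=\mathrm{clip}_{M_0}(a_R)$.

### Step 3: The graphons and the game

Let $0<\varrho\le k^{-1/2}$. The kernels $\varrho U$ are not uniformly bounded, so we replace them by
$$\tilde U_{m,m',d}(\vartheta,\vartheta')=\mathrm{Im}\prod_j\Big(1+\sqrt{-1}\,\varrho\,\chi_{m'}(\vartheta_{j+d})\chi_m(\vartheta_j')\Big).$$
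Then $|\tilde U|\le(1+4\varrho^2)^{k/2}\le e^2$. Expanding the product gives
$$\tilde U=\sum_{|\mathcal J|\text{ odd}}\pm\varrho^{|\mathcal J|}\prod_{j\in\mathcal J}\chi_{m'}(\vartheta_{j+d})\prod_{j\in\mathcal J}\chi_m(\vartheta_j').$$
The products on each side are orthonormal. Therefore $\|\tilde U\|_{\rm op}\le\varrho$ and $\|\tilde U-\varrho U\|_{\rm op}\le\varrho^3$.

For the first two kinds of gate, obtain $K_l$ from $\mathsf T_l$ by replacing $U$ with $\tilde U$. For the other two kinds, put $K_l=\varrho\mathsf T_l$. Also put $K_{R+1}\equiv\varrho$ and $\tilde\psi_{R+1}\equiv1$. These kernels are symmetric and have three properties:

- **(K1)** $|K_l|\le15$ and $\|K_l\|_{\rm op}\le2\varrho$.
- **(K2)** $\|K_l-\varrho\mathsf T_l\|_{\rm op}\le2\varrho^3$ for $l\le R$.
- **(K3)** For $j\ge1$, $K_l$ maps functions of $\vartheta_{\le j-1}$ to functions of $\vartheta_{\le j}$.

Property (K3) follows from the expansion, because $|d|\le1$. Identify the types with $n^k$ equal intervals of $[0,1]$. Then $\frac12\pm K_l/30$ are graphons with $n^k$ blocks.

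An action is a vector $a=(a_0,\dots,a_R)$. Its entries lie in a grid on $[-M,M]$ that contains the endpoints and has spacing $\nu\le\eta_0/(4\sqrt{R+2})$. Set $\phi_l(a)=a_l$ for $l\le R$, and $\phi_{R+1}(a)=-\frac12\sum_la_l^2$.

A state is a pair $(a,b)$ of an action and a bit, and its reward is $b$. All agents start in one fixed state with bit $0$. The horizon is $H=2R+6$.

At step 1, choosing $a$ leads to $(a,0)$. Later actions have no effect. There follows one step for each pair $(l,\pm)$, $0\le l\le R+1$. At that step the graphon is $\frac12\pm K_l/30$. The state keeps $a$ and receives a new bit, which equals $1$ with probability
$$\frac12\pm\kappa_0\,\phi_l(a)\sum_{a',b'}\tilde\psi_l(a')\,z(a',b').$$
The last step only collects the final reward. The graphons at the first and last steps are constant.

We choose $\kappa_0>0$ with $\kappa_0\|\phi_l\|_\infty\|\tilde\psi_l\|_\infty\le1/(4H)$ for all $l$. The probabilities then lie in $[\frac14,\frac34]$, and $L_P\le1/H$ after extension from $\mathcal Z$. This game $f^\star$ does not depend on $k$ or $\varrho$.

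### Step 4: Approximate equilibria reach the end of the chain

Fix a profile, and let $a$ be the first action of the generic agent. Put $\bar\psi_l(\vartheta)=\mathbb E[\tilde\psi_l(a)\mid\vartheta]$ and $w_l=K_l\bar\psi_l/\varrho$. At step $(l,\pm)$, the sum in the transition probability equals $\frac12\mathbb E\bar\psi_l\pm\varrho w_l(\vartheta)/30$. The terms in $\mathbb E\bar\psi_l$ cancel between the two signs. Up to a function of $\vartheta$ alone, the value of action $a$ is therefore
$$-\frac{\kappa_0\varrho}{30}\sum_{l\le R}(a_l-w_l(\vartheta))^2 .$$

For $|a_l|\le M$, we have
$$(a_l-w_l)^2\ge(a_l-\mathrm{clip}_Mw_l)^2+(\mathrm{clip}_Mw_l-w_l)^2 .$$
The best grid point achieves at most $\nu^2+(\mathrm{clip}_Mw_l-w_l)^2$. Suppose that $\Delta\le\kappa_0\varrho\nu^2/30$. Then
$$\|a_l-\mathrm{clip}_Mw_l\|\le\sqrt{R+2}\,\nu\le\eta_0/4\qquad\text{for all }l\le R.$$
By (K2), $\|w_l-\mathsf T_l\bar\psi_l\|\le2\|\tilde\psi_l\|_\infty/k$. This is at most $\eta_0/8$ once $k\ge k_0$, for a constant $k_0$.

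Define $c$ by $[c]=\Pi\bar\psi_0$. Then $\|c\|_2\le M_0$. Let $y_0,\dots,y_R$ be the values of the circuit on input $c$. The triangle inequality gives
$$\|a_l-y_l\|\le\eta_0/2+\|\mathsf T_l\bar\psi_l-y_l\| .$$
For $l=0$, the last term vanishes. For $l\ge1$, conditional Jensen bounds it by $2\|\tilde\psi_l(a)-\psi_l(y)\|$. By (8) and induction, $\|a_l-y_l\|\le\eta_l$ for every $l$.

Now Lemma D.2 and (7) give
$$\|c-\Gamma(c)\|_2=\|\Pi(\bar\psi_0-[\Gamma(c)])\|\le\|\mathrm{clip}_{M_0}(a_R)-[\Gamma(c)]\|\le3\eta/4 .$$
By Lemma D.1, $c_j=\mathbb E[\bar\psi_0\chi_1(\vartheta_j)]>\rho_0$ for some $j\in\{k-1,k\}$. Let $E_j$ denote conditional expectation given $\vartheta_{\le j}$. We have proved that
$$\Delta\le\kappa_0\varrho\nu^2/30\quad\Longrightarrow\quad\|\bar\psi_0-E_{k-2}\bar\psi_0\|>\rho_0.\tag{$*$}$$

### Step 5: Information moves one coordinate at a time

Fix any message sequence. Let $\mathcal H_t$ consist of the generic agent's private randomness and her first $t$ trajectories. Define the conditional mutual information
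$$I_j(t)=I(\vartheta_{>j};\mathcal H_t\mid\vartheta_{\le j}),$$
so that $I_j(0)=0$.

Her first action in episode $t+1$ depends on her type only through $\mathcal H_t$. Pinsker's inequality and data processing show that, in this episode,
$$\|\bar\psi_l-E_j\bar\psi_l\|^2\le2\|\tilde\psi_l\|_\infty^2\,I_j(t).\tag{$**$}$$

Within the episode, only the new bits carry further information about the type. Consider the bit at step $(l,\pm)$. Its conditional mutual information with $\vartheta_{>j}$ is at most its expected KL divergence from any Bernoulli law determined by $\vartheta_{\le j}$ and the past. Use the law in which $K_l\bar\psi_l$ is replaced by $E_jK_l\bar\psi_l$.

Both parameters lie in $[\frac14,\frac34]$, so the divergence is at most $\frac{16}3$ times their squared difference. The information is thus at most a constant times $\|(1-E_j)K_l\bar\psi_l\|^2$. By (K3) and (K1),
$$\|(1-E_j)K_l\bar\psi_l\|=\|(1-E_j)K_l(1-E_{j-1})\bar\psi_l\|\le2\varrho\,\|\bar\psi_l-E_{j-1}\bar\psi_l\| .$$
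The chain rule and $(**)$ now give a constant $C_1$ such that
$$I_j(t+1)\le I_j(t)+C_1\varrho^2\min\{1,I_{j-1}(t)\},\qquad j\ge1 .$$
By induction and Pascal's rule,
$$I_j(t)\le\binom tj(C_1\varrho^2)^j\le\Big(\frac{eC_1\varrho^2t}j\Big)^j .$$

### Step 6: Choice of parameters

Enlarge $k_0$ so that $2M_0^2\,2^{-(k_0-2)}\le\rho_0^2$, and put $B_0=n^{k_0}$. Given $B\ge B_0$ and $T$, take
$$k=\max\big\{k_0,\ \min\{\lfloor\log_nB\rfloor,\lceil\sqrt T\rceil\}\big\},\qquad\varrho=c_1\sqrt{k/T}.$$
The graphons have $n^k\le B$ blocks. For a small enough constant $c_1$, we have $\varrho\le k^{-1/2}$, and $I_{k-2}(t)\le2^{-(k-2)}$ for all $t\le T$.

By $(**)$, the conclusion of $(*)$ fails in every episode up to $T+1$. Each of these episodes therefore has $\Delta_t>\kappa_0\varrho\nu^2/30$. Since $k$ is at least a constant times $\min\{\log B,\sqrt T\}$, this is the claimed bound. It holds for every message sequence, and hence for every protocol. ∎

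## E Proofs of Proposition 7.2 and Corollary 7.3

**Proof of Proposition 7.2.** The states are $\{0,1\}$, and the reward equals the state. Agents start in state $0$ and choose $a\in\{\pm1\}$. They move to state $1$ with probability $\frac12+\frac a2(z(0)-\frac12)$, and they do not move at the second step.

Take $W(\alpha,\beta)=\frac12+\varrho(\alpha+\beta-1)$ with $\varrho=1/(2\sqrt T)$. At the first step, $z(0)-\frac12=\varrho(\alpha-\frac12)$. Choosing the wrong sign costs $\varrho|\alpha-\frac12|$.

Fix the messages. The history at any position has KL divergence at most $T\varrho^2/4=1/16$ from the history generated by fair coins. By Pinsker's inequality, the two are within $\frac14$ in total variation. So the probabilities of a wrong sign at $\alpha$ and at $1-\alpha$ sum to at least $\frac12$. Integrating gives $\Delta_{T+1}\ge\varrho/16$. ∎

**Proof of Corollary 7.3.** Use the construction of Appendix D, with $B$ large enough that the bound is $c_*T^{-1/4}$. Split $[0,1]$ into $m$ equal intervals, and give each an independent uniform type. This defines random graphons.

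Condition on the sampled positions and on the learner's randomness. The sampled trajectories take finitely many values. So only finitely many message sequences are possible, and this set does not depend on $m$ or on the types. Fix one such sequence.

Compare the real system with an ideal one, in which each agent's type is independent of the position that she knows. In the ideal system, the position is just private randomness. Theorem 7.1 therefore gives $\Delta_{T+1}\ge c_*T^{-1/4}$ there.

In both systems, the aggregate depends on an agent only through her type. We claim that the real aggregates converge in probability to the ideal ones as $m\to\infty$. We argue by induction over episodes and steps.

The law of an agent's history is Lipschitz in the earlier aggregates, uniformly in her position. So in the integral that defines the next aggregate, we may replace the real state laws by the ideal ones at vanishing cost. The result is a sum of $m$ independent terms of size at most $1/m$, and its mean is the ideal aggregate. This proves the claim.

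The same argument shows that $\Delta_{T+1}$ converges in probability to its ideal value. This holds simultaneously for the finitely many message sequences. By Fatou's lemma, $\liminf_m\mathbb E\Delta_{T+1}\ge c_*T^{-1/4}$. Some $m$ and some assignment of types therefore give the stated bound. ∎

## F Technical Lemmas

**Lemma F.1 (Simulation).** In the notation of Step 2 of Appendix A,
$$|J(\pi;M)-J(\pi;\hat M)|\le\bar V\,\hat d^\pi\cdot D .$$
The step-$h$ marginals of $d^\pi$ and $\hat d^\pi$ differ in $\ell_1$ by at most
$$\sum_{l<h}\sum_{s,a}d^\pi(l,s,a)\,\|P_l(\cdot\mid s,a)-\hat P_l(\cdot\mid s,a)\|_1 .$$

*Proof.* Replace one MDP by the other one step at a time, and sum the changes. The first bound uses that value functions lie in $[0,\bar V]$. The second uses that Markov kernels do not increase $\ell_1$ distances. ∎

To handle adaptivity, realize each agent's position and all her randomness in advance. For a fixed message sequence, her history is a function of this data, and the sampled agents are i.i.d. Their actual histories are these functions evaluated at the realized message sequence. The next lemma therefore applies to families indexed by message sequences.

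**Lemma F.2 (Adaptive averages).** Let $(Y_j)_{j\in\mathcal J}$ be a finite family of functions of an agent's data. Let $\bar Y_j$ be the sample average and $\mu_j$ the population mean. Let $\hat\jmath$ be any random index.

(a) If $|Y_j|\le1$, then $\mathbb E(\bar Y_{\hat\jmath}-\mu_{\hat\jmath})^2\le2(1+\log(2|\mathcal J|))/N$.

(b) If $|Y_j|\le b_0$ and $\mathbb EY_j^2\le b_0\mu_j$, then
$$\tfrac12\mathbb E\mu_{\hat\jmath}-\frac{2b_0\log|\mathcal J|}N\le\mathbb E\bar Y_{\hat\jmath}\le\tfrac32\mathbb E\mu_{\hat\jmath}+\frac{2b_0\log|\mathcal J|}N .$$

*Proof.* For (a), integrate the Hoeffding bound $\min\{1,2|\mathcal J|e^{-Nx/2}\}$ on the probability that the squared deviation exceeds $x$.

For (b), use $e^x\le1+x+x^2$ for $x\le1$. This gives $\mathbb Ee^{\pm Y_j/(2b_0)}\le\exp\big((\pm1+\frac12)\mu_j/(2b_0)\big)$. So $\exp\big(\frac N{2b_0}(\bar Y_j-\frac32\mu_j)\big)$ and $\exp\big(\frac N{2b_0}(\frac12\mu_j-\bar Y_j)\big)$ have mean at most $1$. Sum over $j$ and apply Jensen's inequality. ∎

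Let $y$ be an MDP that is fixed given the sample record and the agent's position and earlier history. Put $X=\ell_t(y)-\ell_t(M_t)$. The set $\mathcal Y$ has Euclidean diameter $\sqrt3$, and $o_{t,h}$ has conditional mean $M_{t,h}(s_{t,h},a_{t,h})$. Under the same conditioning, it follows that
$$|X|\le3H,\qquad X^2\le12H\,\mathcal E_t(y),\qquad\mathbb EX=\mathbb E\,\mathcal E_t(y).\tag{9}$$

**Lemma F.3 (Exponential weights).** Let the MDPs $y_t^\theta$ be determined by the sample record. Let $\nu$ be a distribution over $\theta$ determined by this record and the agent's position. Then
$$\mathbb E\sum_t\mathbb E_{q_t}\mathcal E_t(y_t^\theta)\le2\,\mathbb E\sum_t\mathbb E_\nu\mathcal E_t(y_t^\theta)+48H\,\mathbb E\,\mathrm{KL}(\nu\|q_1).$$

*Proof.* Let $\kappa=1/(24H)$ and $X_t^\theta=\ell_t(y_t^\theta)-\ell_t(M_t)$. Telescoping and the variational formula for the KL divergence give
$$\sum_t\log\mathbb E_{q_t}e^{-\kappa X_t^\theta}=\log\mathbb E_{q_1}e^{-\kappa\sum_tX_t^\theta}\ge-\kappa\sum_t\mathbb E_\nu X_t^\theta-\mathrm{KL}(\nu\|q_1).$$
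Each term on the left is at most $\mathbb E_{q_t}[-\kappa X_t^\theta+\kappa^2(X_t^\theta)^2]$. By (9), its expectation is at most $-\frac\kappa2\,\mathbb E\,\mathbb E_{q_t}\mathcal E_t(y_t^\theta)$. Take expectations on the right using (9), and rearrange. ∎
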